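# Resonant instability and spin reversal of a charged test body on circular orbits around a magnetized black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the three-dimensional stability of circular equatorial orbits of a spinning charged test body around a Schwarzschild or Kerr black hole in a uniform test magnetic field. The radial, vertical and spin-precession frequencies are obtained in closed form, without expanding in the spin $S$ and for any gyromagnetic ratio. They show that a minimum of the effective potential does not guarantee stability. The field can bring the spin precession into resonance with the vertical oscillation, and a band of radially stable orbits then becomes unstable for arbitrarily small spin of the appropriate sign. For a Schwarzschild black hole, the band width and the growth rate both scale as $|S|^{1/2}$, and we list all small-spin bands for gyromagnetic ratios 0 and 2. In every sufficiently weak field of suitable orientation, we prove that the instability occurs for all $-1\le S<0$ and all Kerr parameters, while the corresponding orbits with $0<S\le1$ are Lyapunov stable. Finally, we show that at resonance a small spin follows a pendulum equation and reverses its direction.

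## I. Introduction

The stability of circular motion around a black hole (BH) is usually read off from a radial effective potential, whose inflection point marks the innermost stable circular orbit (ISCO). A spinning body has one more degree of freedom, the direction of its spin, and this couples to motion out of the orbital plane. The effective potential gives no information on that coupling.

For neutral bodies, Suzuki and Maeda [1] linearized the Mathisson-Papapetrou-Dixon equations in the Kerr spacetime and split the characteristic equation into a radial factor and a vertical biquadratic. They found radially stable orbits that are vertically unstable, but only for large spin, $S\gtrsim0.94$ in units of the product of the two masses. The neutral equatorial problem in the Schwarzschild spacetime has recently been treated to all orders in spin [2].

Charged spinning bodies obey the Mathisson-Papapetrou-Dixon-Souriau (MPDS) equations [3,4]. Their circular orbits have been studied around electrically [5,6] and magnetically [7] charged BHs, and orbits of spinning magnetic dipoles were studied in Ref. [8]. The closest work to ours is that of Shahzadi, Kološ, Zelenka and Lukes-Gerakopoulos [9], who considered a Schwarzschild BH in a uniform field and a body with gyromagnetic ratio $g=0$. They derived the energy, angular momentum, and radial and orbital frequencies of circular orbits through $O(S^2)$. They classified stability by the effective potential and found chaotic off-equatorial orbits numerically.

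In this work, we remove the truncation in spin, allow any $g$ and any BH rotation, and include the off-equatorial modes. Our main result is that the magnetic field destabilizes circular orbits outside the ISCO, with no threshold in the spin. We locate the unstable bands, prove that they persist at finite spin, and solve the nonlinear evolution at small spin. To our knowledge, this instability has not been reported before.

The mechanism, a collision of two modes with energies of opposite sign, is familiar in Hamiltonian dynamics. Its nearest relative in gravity is the up-down instability of BH binaries [10]. Our nonlinear equations reduce to the classical spin-oscillator model of quantum optics, whose pendulum solution is known [11].

Section II presents the equations of motion. Section III treats the equatorial plane, and Sec. IV the motion away from it. Section V summarizes the results, and the longer calculations are in the Appendices.

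## II. Spinning charged test body dynamics

We use signature $(-,+,+,+)$ and set the gravitational constant, the speed of light, the BH mass and the field-free mass of the body to one. The MPDS equations are

$$\frac{Dp_a}{d\tau}=-\tfrac12R_{abcd}u^bS^{cd}+qF_{ab}u^b-\tfrac k2S^{cd}\nabla_aF_{cd},\tag{1}$$

$$\frac{DS^{ab}}{d\tau}=p^au^b-p^bu^a+k\,(S^{ac}F_c{}^b-S^{bc}F_c{}^a),\tag{2}$$

where $u=dx/d\tau$ and $k=-qg/2$ is constant. We write $p=\mu v$ with $v\cdot v=-1$. The Tulczyjew-Dixon condition and our choice of parameter read

$$p_aS^{ab}=0,\qquad v\cdot u=-1 .\tag{3}$$

For $g=0$ the choice of parameter is immaterial, and the model is that of Ref. [9].

The spin magnitude $S^2=\frac12S^{ab}S_{ab}$ is conserved. So is $\mu-\frac k2S^{ab}F_{ab}$ (Appendix A), which is the field-free mass. Each Killing vector $X$ that preserves the potential $\mathcal A=qA$ gives a further constant [3,4,7],

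$$(p+\mathcal A)\cdot X+\Sigma[X],\qquad \Sigma[X]=\tfrac12S^{ab}\nabla_aX_b .\tag{4}$$

The choices $X=-\partial_t$ and $X=\partial_\phi$ define the energy $E$ and the angular momentum $J$.

### A. Dynamics around a BH immersed in a uniform magnetic field

For a Kerr BH with rotation parameter $|a|\le1$, Wald's potential [12] for a field of strength $B$ is

$$\mathcal A=\mathcal B\,(\partial_\phi+2a\,\partial_t),\qquad \mathcal B=qB/2 .\tag{5}$$

It is a Killing vector. Hence $qF_{ab}=2\nabla_a\mathcal A_b$ and $\mu=1-g\Sigma[\mathcal A]$.

Every Killing vector satisfies $\nabla_c\nabla_aX_b=-R_{abcd}X^d$. In an orthonormal frame invariant under $\partial_t$ and $\partial_\phi$, with connection forms $\omega^a{}_b$, we also have $\nabla_b\mathcal A^a=\omega^a{}_b(\mathcal A)$. These two identities absorb all the terms containing $k$ into a shift of the velocity:

$$\begin{aligned}\dot p^a+\omega^a{}_b(u)p^b&=-\tfrac12R^a{}_{bcd}\tilde u^bS^{cd}+2u^b\nabla^a\mathcal A_b,\\ \dot S^{ab}+\omega^a{}_c(\tilde u)S^{cb}+\omega^b{}_c(\tilde u)S^{ac}&=p^au^b-p^bu^a .\end{aligned}\tag{6}$$

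Here $\tilde u=u+gm\mathcal A$ and $m=-v\cdot u$. Equations (6) hold for any parameter. From now on we use Boyer-Lindquist time, so that a dot means $d/dt$ and $u=dx/dt$.

On the equator we use Carter's frame, with $N^2=1-2/r+a^2/r^2$:

$$\theta^{(0)}=N(dt-a\,d\phi),\qquad \theta^{(1)}=\frac{dr}{N},\qquad \theta^{(2)}=r\,d\phi-\frac{a}{Nr}\theta^{(0)} .\tag{7}$$

Let $z$ be the signed distance along the geodesics normal to the equator. We set $e_3=\partial_z$ and extend the frame by parallel transport along these geodesics. Capital indices take the values $0,1,2$.

For $X,Y$ in the span of $e_0$ and $e_2$, the structure equations on the equator give

$$\Gamma(X,Y)\equiv\omega^1{}_B(X)Y^B=\frac{X^{(0)}Y^{(0)}}{Nr^2}-NrX^\phi Y^\phi,\qquad \omega^0{}_2=-\frac a{r^2}\theta^{(1)} .\tag{8}$$

The independent nonzero curvature components there are [13] $R_{2323}=-R_{0101}=2/r^3$ and $R_{0202}=R_{0303}=-R_{1212}=-R_{1313}=1/r^3$. The tensor $\mathcal T_{AB}=R_{3A3B}$ determines the connection near the equator:

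$$\mathcal T(X,Y)=\frac{3X^{(2)}Y^{(2)}-X\cdot Y}{r^3},\qquad \omega^3{}_A(X)=z\,\mathcal T(e_A,X)+O(z^2).\tag{9}$$

The second relation follows from $\omega^a{}_b(\partial_z)=0$ and the definition of the curvature.

## III. Motion in the equatorial plane

### A. Circular orbits

On a circular orbit, $u=K\equiv\partial_t+\Omega\,\partial_\phi$ and $\tilde u=\tilde K\equiv K+gm\mathcal A$. With $P_0=\cosh\chi$ and $P=\sinh\chi$, we write

$$v=P_0e_0+Pe_2,\qquad \ell=Pe_0+P_0e_2,\qquad S^{ab}=S\,(e_1^a\ell^b-\ell^ae_1^b).\tag{10}$$

We orient $\phi$ so that $P>0$. Then $S>0$ means spin aligned with the orbit, and $\mathcal B>0$ means a repulsive Lorentz force. We define

$$s=S/\mu,\qquad \alpha=\Gamma(\tilde K,v),\qquad \nu=-\Gamma(\tilde K,\ell).\tag{11}$$

The connection $\omega(\tilde K)$ acts as $v\mapsto\alpha e_1$, $\ell\mapsto-\nu e_1$ and $e_1\mapsto\alpha v+\nu\ell$. Equations (6) therefore reduce to

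$$K=mv+s\alpha\ell,\qquad \Gamma(K,\mu v+2\mathcal A)=\frac S{r^3}\left(2\tilde K^{(0)}P+\tilde K^{(2)}P_0\right).\tag{12}$$

Since $\Sigma[X]=-S\,\Gamma(\ell,X)$, the conserved quantity $G=E-\Omega J$ becomes

$$G=-\mu\,v\cdot K-\mathcal A\cdot K+S\,\Gamma(\ell,K),\qquad \mu=1+gS\,\Gamma(\ell,\mathcal A).\tag{13}$$

Subscripts on $G$ and $J$ will denote derivatives at fixed $\Omega$. One finds $G_\chi=S\alpha-\mu K\cdot\ell$. By the Killing identity, the derivative of $G$ along $e_1$, with $v$ and $S^{ab}$ parallel transported, is the difference of the two sides of the second equation in (12). It differs from $NG_r$ by a multiple of $G_\chi$. Thus the circular orbits are exactly the critical points of $G(r,\chi)$.

For $a=g=0$, the case of Ref. [9], the solution is explicit in the parameters $(r,\chi,S)$:

$$\begin{gathered}E=NP_0+\frac{SP}{r^2},\qquad J=rP+NSP_0+\mathcal Br^2,\qquad \Omega=\frac{NP+SP_0/r^2}{rP_0+NSP},\\ 2Nr\Omega\,\mathcal B=\frac{P_0}{r^2}-\frac{2NSP}{r^3}-\Omega\left(NP+\frac{SP_0}{r^2}\right).\end{gathered}\tag{14}$$

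### B. Radial epicyclic frequency

Let $U(r)$ be the effective potential, that is, the value of $E$ at fixed $J$ and $v^{(1)}=0$. At a circular orbit,

$$U''=G_{rr}-2jG_{r\chi}+j^2G_{\chi\chi},\qquad j=J_r/J_\chi .$$

We also set $D=Nj+a/r^2$. We call an orbit *regular* if $\mu>0$, $m>|s\alpha|$, $m>s\nu$, $J_\chi\neq0$, $sD\ne1$, and Eq. (A1) determines the velocity uniquely. The condition $m>|s\alpha|$ says that the worldline is timelike and future directed. All these conditions hold for small spin, and we consider only regular orbits.

For general equatorial motion, $S^{01}=-Sv^{(2)}$, $S^{02}=Sv^{(1)}$ and $S^{12}=Sv^{(0)}$. We keep $v^{(2)}=\sinh\chi$ and put $w=v^{(1)}$. To first order in the perturbation, the $01$ component of the spin equation is

$$-SP_0\dot\chi+\frac{aSP_0}{r^2}u^{(1)}+S\,\Gamma(\tilde K,e_2)\,w=\mu\left(P_0u^{(1)}-K^{(0)}w\right).$$

Conservation of $J$ gives $\dot\chi=-j\dot r$. Using $e_2=P_0\ell-Pv$ and Eq. (12), we also have $\mu K^{(0)}+S\,\Gamma(\tilde K,e_2)=\mu P_0(m-s\nu)$. Hence

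$$\dot r=N\,\frac{m-s\nu}{1-sD}\,w .\tag{15}$$

The same combination $\mu P_0(m-s\nu)$ equals $\partial G/\partial v^{(0)}$, and $w$ changes $v^{(0)}$ by $w^2/2P_0$. The second variation of $G$ at fixed $J$ is therefore

$$G_{\rm even}=\tfrac12U''\,\delta r^2+\tfrac12\mu(m-s\nu)\,w^2 .\tag{16}$$

Its conservation, together with Eq. (15), gives the exact radial frequency

$$\Omega_r^2=\frac{N^2(m-s\nu)}{\mu(1-sD)^2}\,U'' .\tag{17}$$

## IV. Off-equatorial orbital dynamics

### A. Vertical and precession frequencies

The variables that are odd under equatorial reflection decouple from the even ones at linear order. They are $z$, $\eta=v^{(3)}$, and the two spin components in $S^{A3}=S(\beta\ell^A+\sigma e_1^A)$. Condition (3) excludes a component along $v^A$. We define

$$h=\mathcal T(\tilde K,\ell),\qquad W=\mathcal T\!\left(K,v+2\mathcal A/\mu\right)+s\,\mathcal C(\tilde K),\tag{18}$$

where $\mathcal C(X)=\nabla_3R_{3ABC}X^Ae_1^B\ell^C$. As shown in Appendix B,

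$$\mathcal C(X)=-\frac{3N}{r^4}\left(X^{(0)}P+X^{(2)}P_0\right)+\frac{3a}{r^5}\left(X^{(0)}P_0+2X^{(2)}P\right).\tag{19}$$

With Eq. (9), the $3$ and $A3$ components of Eqs. (6) linearize to

$$\mu\dot\eta+\mu z\,\mathcal T(K,v)=Sh\beta-Sz\,\mathcal C(\tilde K)-2z\,\mathcal T(K,\mathcal A),$$

$$S\left[(\dot\beta+\nu\sigma)\,\ell+(\dot\sigma-\nu\beta+hz)\,e_1+\alpha\sigma\,v\right]=\mu\dot z\,v-\mu\eta\,K .$$

Inserting $K=mv+s\alpha\ell$ gives

$$\begin{aligned}\dot z&=m\eta+s\alpha\sigma,&\qquad \dot\eta&=-Wz+sh\beta,\\ \dot\beta&=-\alpha\eta-\nu\sigma,&\dot\sigma&=-hz+\nu\beta .\end{aligned}\tag{20}$$

Eliminating $\eta$ and $\sigma$, we obtain

$$\begin{pmatrix}\ddot z\\ \ddot\beta\end{pmatrix}=-\begin{pmatrix}mW+s\alpha h&-s(mh+\alpha\nu)\\-(\alpha W+\nu h)&\nu^2+s\alpha h\end{pmatrix}\begin{pmatrix}z\\ \beta\end{pmatrix}.$$

The two frequencies are therefore, exactly,

$$\begin{gathered}\Omega_\pm^2=\tfrac12(mW+\nu^2)+s\alpha h\pm\sqrt{\mathcal D},\\ \mathcal D=\tfrac14(mW-\nu^2)^2+s\,(mh+\alpha\nu)(\alpha W+\nu h),\end{gathered}\tag{21}$$

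and their product is

$$\Omega_+^2\Omega_-^2=(m\nu-s\alpha^2)(\nu W-sh^2).\tag{22}$$

For $S\to0$, they become the vertical frequency $\sqrt{mW}$ and the spin-precession frequency $|\nu|$ in the corotating frame. The orbit is linearly stable if $U''>0$ and the $\Omega_\pm^2$ are positive and distinct. It is unstable if $U''<0$ or if either $\Omega_\pm^2$ is negative or non-real.

### B. Two exact criteria

The odd part of the second variation of $G$ is (Appendix B)

$$G_{\rm odd}=\frac\mu2\left(m\eta^2+2s\alpha\,\eta\sigma+s\nu\,\sigma^2+Wz^2-2sh\,z\beta+s\nu\,\beta^2\right).\tag{23}$$

Suppose that Eqs. (16) and (23) are positive definite. Then, for large $\lambda$, the conserved function $G+\lambda(\delta J)^2$ has a strict local minimum at the orbit. This gives the first criterion.

**Stability.** *A circular orbit is Lyapunov stable, modulo translations in $t$ and $\phi$, if $U''$, $W$, $s(m\nu-s\alpha^2)$ and $s(\nu W-sh^2)$ are all positive.*

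Next, we call an orbit *resonant* if $mW=\nu^2>0$. In that case $\alpha W+\nu h=(\nu/m)(mh+\alpha\nu)$, and

$$\mathcal D=\frac{s\nu}{m}\,(mh+\alpha\nu)^2 .\tag{24}$$

**Instability.** *A resonant orbit with $S\nu<0$ and $mh+\alpha\nu\ne0$ has an exponentially growing oscillatory mode, whatever the size of $S$. The same holds for all nearby circular orbits.*

It remains to show that resonant orbits occur where $U''>0$.

### C. Classification of the unstable bands for a Schwarzschild BH

We set $a=0$ and $\Lambda=\mathcal Br(r-2)$, and first evaluate the coefficients at $S=0$. Equations (12) give $m=N/P_0$, $E=NP_0$ and

$$(r-3)P^2+2\Lambda P=1 .\tag{25}$$

From $U^2=N^2[1+(J/r-\mathcal Br)^2]$ and Eq. (17),

$$\Omega_r^2=\frac{\mathcal R}{r^4P^2P_0^2},\qquad \mathcal R=1-rP^2+(r^2-5r+3)P^4 .\tag{26}$$

Let $\mathcal F=(r-3)P+\Lambda$, so that $2\mathcal F=1/P+(r-3)P$ and $\mathcal F^2=r-3+\Lambda^2$. If $\mathcal F\le0$, then $2<r<3$ and $P>1$, which makes $\mathcal R$ negative. Radially stable orbits thus have $\mathcal F>0$. They are simple roots of Eq. (25) and continue smoothly to small $S$.

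Equations (11) and (18) give

$$mW=\frac1{r^3},\qquad \nu=\frac{\mathcal F+(g-1)\Lambda}{r^2},\qquad \alpha=\frac{(2-g)\Lambda P}{r^2P_0},\qquad h=\frac{N(3P+2g\mathcal Br)}{r^3}.\tag{27}$$

The first relation is the known Keplerian value of the vertical frequency [14]. Equation (25) can be written as $(2-g)\Lambda P=1-r^2\nu P$, from which

$$mh+\alpha\nu=\frac{3r^2\nu+(r-r^4\nu^2)P}{r^4P_0}.\tag{28}$$

At resonance $r^4\nu^2=r$, so the coupling equals $3\nu/(r^2P_0)$ and never vanishes. A resonance with $\nu>0$ satisfies

$$g(2-g)\Lambda^2+2(g-1)\sqrt r\,\Lambda=3 .\tag{29}$$

This has no solution without a field.

Now fix $\mathcal B$, $g$ and a compact interval of radii on which $\mathcal R>0$, and let $S\to0$. At $S=0$ the $\Omega_\pm^2$ are positive and distinct, except where $\nu^2=r^{-3}$ or $\nu=0$. Unstable orbits can therefore appear only near those radii.

*Oscillatory bands.* Let $r_0$ be a simple zero of the spinless detuning $\delta(r)=|\nu|-r^{-3/2}$. Expanding Eq. (21) and using Eq. (28), we find

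$$\mathcal D=r_0^{-3}\left[\delta^2+4\,{\rm sgn}(S\nu)\,\gamma^2\right]+O\!\left(|r-r_0|^3+|S||r-r_0|+S^2\right),$$

where

$$\gamma=\frac32\sqrt{\frac{|S|}{E}}\;r_0^{-11/4}.\tag{30}$$

The function $\mathcal D$ is convex in $r$ near $r_0$. For $S\nu>0$ it is positive there. *For $S\nu<0$, the orbits are unstable on an interval with edges at $\delta=\pm2\gamma+O(S)$, and the largest growth rate is $\gamma+O(S)$.* The rate (30) depends on $g$ and $\mathcal B$ only through $r_0$ and $E$.

*Non-oscillatory bands.* Near a simple zero of $\nu$, the frequency squared $\Omega_-^2$ has the sign of Eq. (22). It is negative exactly when $\nu$ lies between $s\alpha^2/m$ and $sh^2/W$. If $\alpha^2W\ne mh^2$ at $S=0$, this is a nonempty band of width $O(S)$ for either sign of the spin.

For $g=0$ we have $\nu=(r-3)P/r^2$. A resonance with $r<3$ would have $(3-r)P^2>1$, hence $\mathcal F<0$, and is excluded. For $r>3$, resonance means $P=\sqrt r/(r-3)$ and $2\sqrt r\,\Lambda=-3$. With $y=r-3$,

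$$y^4\mathcal R=y^4+y^3+3y^2-9y-27 .$$

This polynomial has one positive root, so the resonant orbit is radially stable exactly when $r_0>5.17\ldots$

The only zero of $\nu$ for $g=0$ is at $r=3$. There $\mathcal B=1/(6P)$, and $\mathcal R>0$ means $P^2<(\sqrt{21}-3)/6$. The equality $\alpha^2W=mh^2$ would require $P^2=1/3$, which lies outside this range.

For $g=2$ we have $\nu=1/(r^2P)>0$. Resonance means $P^2=1/r$ and $2\sqrt r\,\Lambda=3$. Then $r^2\mathcal R=r^2-5r+3$, which is positive for $r_0>(5+\sqrt{13})/2$.

In both cases the zeros of $\delta$ are simple, because $\sqrt r\,\Lambda$ is strictly monotonic in $r$. The results are collected in Table I.

| $g$ | Field | Location | Spin | Type and width |
|---|---|---|---|---|
| 0 | $-0.040\lesssim\mathcal B<0$ | $2\lvert\mathcal B\rvert r_0^{3/2}(r_0-2)=3$ | $S<0$ | oscillatory, $\propto\lvert S\rvert^{1/2}$ |
| 0 | $\mathcal B\gtrsim0.325$ | $r=3$ | $S\ne0$ | non-oscillatory, $\propto\lvert S\rvert$ |
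| 2 | $0<\mathcal B\lesssim0.073$ | $2\mathcal Br_0^{3/2}(r_0-2)=3$ | $S<0$ | oscillatory, $\propto\lvert S\rvert^{1/2}$ |

*Table I. All unstable bands that open at small spin among the radially stable orbits of a Schwarzschild BH, for $g=0$ and $g=2$. The field limits are rounded values of the algebraic thresholds above.*

As an example, take $g=0$ and $\mathcal B=-0.005$, a value used in Ref. [9]. The ISCO is close to $r=6$, whereas $r_0\simeq10.64$. For $S=-0.01$, the leading-order formulas give an unstable band $10.3\lesssim r\lesssim11.0$ and a shortest e-folding time of about 23 revolutions.

### D. Finite spin and rotating BHs

The instability is not restricted to small $S$ or to $a=0$. Fix $g$, put $\epsilon=r^{-1/2}$, and consider

$$|a|\le1,\qquad |S|\le1,\qquad |\Lambda|\le2,\qquad r\ge r_* ,$$

where $\Lambda=\mathcal Br(r-2)$ as before. Appendix C shows that, for large $r_*$, this domain carries a continuous family of regular circular orbits. Uniformly on the family,

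$$\mu,\quad m,\quad \frac{\nu}{\epsilon^3},\quad \frac{W}{\epsilon^6},\quad \frac{U''}{\epsilon^6},\quad \frac{h}{3\epsilon^7}\;=\;1+O(\epsilon),\qquad \alpha=O(\epsilon^5),\tag{31}$$

$$r^4(\nu^2-mW)=\Lambda^2-3+(g-1)^2\Lambda^2+2(g-1)\Lambda\sqrt{r-3+\Lambda^2}+O(\epsilon).\tag{32}$$

We enlarge $r_*$ until the error in Eq. (32) is below $1/2$ and Eq. (31) fixes the signs used below. All these orbits are then radially stable. For $S>0$, the stability criterion of Sec. IV B holds, since $m\nu\sim\epsilon^3$ dominates $\alpha^2$ and $\nu W\sim\epsilon^9$ dominates $h^2$.

Now let $\mathcal B\ne0$ with $(g-1)\mathcal B\ge0$. At $r=r_*$, the explicit part of Eq. (32) tends to $-3$ as $\mathcal B\to0$. At the larger radius where $|\Lambda|=2$, it is at least $1$. For small $|\mathcal B|$, there is thus a resonant orbit between these two radii. On that orbit $\nu>0$ and $mh+\alpha\nu=3\epsilon^7[1+O(\epsilon)]$, so the instability criterion applies for $S<0$. The growth rate follows from Eqs. (21) and (24).

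*For every $g$ there is a $\mathcal B_0>0$ with the following property. Let $0<|\mathcal B|<\mathcal B_0$, $(g-1)\mathcal B\ge0$ and $|a|\le1$.*

- *For every $-1\le S<0$, an open interval of radii carries timelike, radially stable circular orbits that are exponentially unstable. At a resonant radius in this interval, the growth rate is $\frac32|S|^{1/2}r^{-11/4}[1+O(r^{-1/2})]$.*
- *For every $0<S\le1$, all orbits of the family are Lyapunov stable.*

### E. Reversal of the spin

We finally follow the instability beyond linear order. Take a spinless, radially stable, resonant orbit, for any $a$ and $g$, and assume that

$$C\equiv\frac{mh+\alpha\nu}{2\nu}\ne0,\qquad \Omega_r\ne2|\nu| .$$

Both conditions hold for the oscillatory bands of Table I. Indeed, at resonance $\Omega_r^2/\nu^2$ equals

$$1-\frac{6y^3+15y^2+36y+54}{r^2(r^2-5r+9)}\quad(g=0),\qquad \frac{r^2-5r+3}{r^2+r}\quad(g=2),$$

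and both values are below one. The conditions also hold for the weak-field resonances, by Eqs. (17) and (31).

We give the body a spin with $S\nu<0$, keeping its initial position and its initial $v$. The spin is tilted by an angle $\vartheta_0\in(0,\pi)$ from its equilibrium direction. We write the rest-frame spin as $S\mathbf n$, where $\mathbf n=(\beta,-\sigma,n_3)$ is a unit vector in the triad $(e_1,\ell,e_3)$ boosted to the instantaneous $v$. We put $n_3=\cos\vartheta$.

After eliminating $\chi$ by means of $J$, the orbital equations are smooth in $(\delta r,w,z,\eta)$ and in $S\mathbf n$. The spin equation has the form $\dot{\mathbf n}=\boldsymbol\varpi\times\mathbf n$, with $\boldsymbol\varpi$ smooth in the same variables. We count the four orbital variables as $O(\varepsilon)$, where $\varepsilon=|S|^{1/2}$.

Reflection symmetry fixes the form of the leading terms, and Eq. (20) fixes their coefficients. Apart from terms containing $\delta r$ or $w$,

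$$\begin{gathered}\dot z=m\eta+S\alpha\sigma+O(\varepsilon^3),\qquad \dot\eta=-Wz+Sh\beta+O(\varepsilon^3),\\ \boldsymbol\varpi=(-hz,\,-\alpha\eta,\,-\nu)+O(\varepsilon^2),\end{gathered}\tag{33}$$

with all coefficients taken at $S=0$.

In the radial equations, the $O(\varepsilon^2)$ terms that do not contain $\delta r$ or $w$ are quadratic in $(z,\eta)$ or affine in $Sn_3$. Their unperturbed frequencies are $0$ and $2|\nu|$, so they do not resonate with $\Omega_r$.

We now divide the orbital variables by $\varepsilon$ and factor out the free oscillations. The system becomes $\dot Y=\varepsilon f(Y,t)+O(\varepsilon^2)$, where $f$ is polynomial in $Y$ and a trigonometric polynomial in $t$. The oscillating part of $f$ has a bounded primitive, so a near-identity transformation removes it. By Gronwall's inequality, a bounded solution of the averaged system is then accurate to $O(\varepsilon)$ for times of order $1/\varepsilon$ [15].

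In the averaged system, the radial amplitude has no source and stays zero. The amplitudes $Z=e^{i\nu t}(z+im\eta/\nu)$ and $\zeta=e^{i\nu t}(\sigma+i\beta)$ obey

$$\dot Z=SC\zeta,\qquad \dot\zeta=-\frac{\nu C}{m}\,n_3Z,\qquad \dot n_3=\frac{\nu C}m\,{\rm Re}(Z\bar\zeta).\tag{34}$$

Since $Z(0)=0$, a constant phase rotation makes $Z$ and $\zeta$ real. Setting $\zeta=\sin\vartheta$ gives $\dot\vartheta=-\nu CZ/m$, and hence

$$\ddot\vartheta=\gamma^2\sin\vartheta,\qquad \gamma^2=|S\nu|\,C^2/m .$$

This is a pendulum released from rest, and for $a=0$ the rate $\gamma$ agrees with Eq. (30). Its solution gives the following result.

*For fixed $\vartheta_0$ and $T$, as $S\to0$, the solution of the full MPDS equations satisfies*

$$\cos\vartheta(t)=2\kappa^2\,{\rm cd}^2(\gamma t,\kappa)-1+O(|S|^{1/2}),\qquad 0\le t\le T/\gamma,\tag{35}$$

*where ${\rm cd}$ is the Jacobi elliptic function of modulus $\kappa=\cos(\vartheta_0/2)$.*

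In particular, $\cos\vartheta=-1+O(|S|^{1/2})$ at $t=\mathsf K(\kappa)/\gamma$, where $\mathsf K$ is the complete elliptic integral of the first kind. For a small initial tilt, the spin thus reverses after a time of about $\gamma^{-1}\ln(8/\vartheta_0)$. Meanwhile, the body stays within $O(|S|^{1/2})$ of the original circle.

## V. Discussion and conclusions

We have obtained all the frequencies of small oscillations about circular equatorial orbits of a spinning charged body in Wald's field. Equations (14), (17) and (21) replace the $O(S^2)$ series of Ref. [9] by exact expressions and add the two off-equatorial modes. Equations (17) and (21) hold for any gyromagnetic ratio and any Kerr parameter.

These modes change the picture of stability. Outside the ISCO, the field can tune the spin precession to the vertical frequency. For $S\nu<0$ the two modes contribute to $E-\Omega J$ with opposite signs, and both can grow together. Unlike the vertical instability of neutral bodies [1], this one occurs at arbitrarily small spin. It survives up to $|S|=1$ in weak fields, and at small spin it ends in a reversal of the spin. Its rate is proportional to $|S|^{1/2}$, so it cannot be seen in a power series in $S$.

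The results have three limitations. They concern the pole-dipole model in a test field, without radiation reaction. The classification in Table I is for small spin on compact ranges of radii, and we have not computed the constant $\mathcal B_0$ of the finite-spin result. Finally, we do not prove that the motion is chaotic. The averaged system (34) has a separatrix, and whether its splitting contributes to the chaos seen numerically in Ref. [9] remains open.

## Appendix A: The velocity relation and the conserved mass

Let $f=Dp/d\tau$. Differentiating $p_aS^{ab}=0$ and using Eqs. (2) and (3) gives

$$f_aS^{ab}=\mu^2u^b-\mu p^b+kS^{bc}F_{ca}p^a .\tag{A1}$$

After inserting Eq. (1), this is a linear system for $u$. Its matrix is $\mu^2$ times the identity, plus terms of order $SqF$ and $S^2R_{abcd}$.

We contract Eq. (A1) with $f_b$ and use Eq. (A1) again in the last term. With $p\cdot f=-\mu\,d\mu/d\tau$, the result is

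$$\frac{d\mu}{d\tau}=-u\cdot f+kF_{ab}p^au^b .$$

Equation (1) gives $u\cdot f=-\frac k2S^{ab}DF_{ab}/d\tau$, and Eq. (2) gives $F_{ab}DS^{ab}/d\tau=2F_{ab}p^au^b$. Hence $\mu-\frac k2S^{ab}F_{ab}$ is constant.

## Appendix B: Curvature gradient and second variation

The vector $e_3$ is parallel along the equator. The Bianchi identity therefore gives

$$\mathcal C(X)=(\nabla_{e_1}\mathcal T)(X,\ell)-(\nabla_\ell\mathcal T)(X,e_1).$$

Equation (8) gives $\nabla_{e_1}e_2=-(a/r^2)e_0$ and $\nabla_\ell e_2=-(NP_0/r+aP/r^2)e_1$. With Eq. (9),

$$(\nabla_{e_1}\mathcal T)(X,\ell)=-\frac{3N}{r^4}\left(X^{(0)}P+2X^{(2)}P_0\right)+\frac{3a}{r^5}\left(X^{(0)}P_0+X^{(2)}P\right),$$

$$(\nabla_\ell\mathcal T)(X,e_1)=-\frac{3X^{(2)}}{r^3}\left(\frac{NP_0}r+\frac{aP}{r^2}\right).$$

Their difference is Eq. (19).

To derive Eq. (23), we write the perturbed momentum direction as $\sqrt{1+\eta^2}\,v+\eta e_3$ and work to second order in the odd variables. In the frame $(v,e_1,\ell,e_3)$, condition (3) and the fixed spin magnitude give

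$$S^{v1}=-S\eta\sigma,\qquad S^{v\ell}=-S\eta\beta,\qquad S^{v3}=0,\qquad S^{1\ell}=S\left[1-\tfrac12(\beta^2+\sigma^2)\right].$$

For $X=K$ or $X=\mathcal A$, the Killing identity gives the dependence on $z$:

$$\delta X_A=-\tfrac12z^2\,\mathcal T_{AB}X^B,\qquad \nabla_AX_3=z\,\mathcal T(e_A,X),\qquad \delta(\nabla_1X_\ell)=-\tfrac12z^2\,\mathcal C(X).$$

On the equator, $\nabla_vX_1=\Gamma(v,X)$, $\nabla_1X_\ell=-\Gamma(\ell,X)$ and $\nabla_vX_\ell=0$. Since $\delta\mu=-g\,\delta\Sigma[\mathcal A]$, the variation of $G=-\mu v\cdot K-\mathcal A\cdot K-\Sigma[K]$ is

$$\delta G=\tfrac\mu2\left[m\eta^2+z^2\mathcal T(K,v)\right]+z^2\mathcal T(K,\mathcal A)-\delta\Sigma[\tilde K],$$

with

$$\delta\Sigma[\tilde K]=S\left[hz\beta-\alpha\eta\sigma-\tfrac12\nu(\beta^2+\sigma^2)-\tfrac12z^2\,\mathcal C(\tilde K)\right].$$

This is Eq. (23). Reflection symmetry excludes cross terms with the even variables.

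## Appendix C: Weak-field estimates

In the domain of Sec. IV D, $\mathcal B=O(\epsilon^4)$. Hence $\mathcal A^{(0)}=a\mathcal BN=O(\epsilon^4)$, $\mathcal A^{(2)}=\mathcal B(r-a^2/r)=O(\epsilon^2)$ and $\mu=1+O(\epsilon^4)$.

We label nearby radii by $r\rho$, and put $P=\epsilon\bar P$ and $\Omega=\epsilon^3\bar\Omega$. Then

$$G=1+\epsilon^2\left(\tfrac12\bar P^2-\frac1\rho-\bar\Omega\rho\bar P\right)+O(\epsilon^3),\qquad \epsilon J=\rho\bar P+O(\epsilon).$$

The remainders are analytic in $\epsilon$ and in the scaled variables, uniformly in $(a,S,\Lambda)$.

At $\rho=1$, the limiting equations for a circular orbit are $\bar P=\bar\Omega$ and $\bar\Omega\bar P=1$. Their solution $\bar P=\bar\Omega=1$ is nondegenerate, so the implicit function theorem yields the required family. Along $\rho\bar P=1$, the bracket in $G$ has second derivative $1$ at $\rho=1$. Thus $U''=\epsilon^6[1+O(\epsilon)]$.

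The second equation in (12) gives $\Gamma(K,v)=O(\epsilon^5)$, so $\alpha=O(\epsilon^5)$. The other estimates in Eq. (31) follow by substitution into Eqs. (11) and (18). Moreover, $D=O(\epsilon^3)$, and the matrix in Eq. (A1) is the identity up to $O(\epsilon^4)$. The orbits are therefore regular.

For Eq. (32), we use $K=mv+O(\epsilon^5)$ and $\mathcal C(\tilde K)=O(\epsilon^9)$. These give

$$\Gamma(v,v+2\mathcal A)=O(\epsilon^7),\qquad \frac\nu m=-\Gamma(v+g\mathcal A,\ell)+O(\epsilon^7),\qquad \frac Wm=\mathcal T(v,v+2\mathcal A)+O(\epsilon^9).$$

Let $x=rv^\phi=P+aP_0/(Nr)$. Then

$$P=x+O(\epsilon^2),\quad P_0^2=1+x^2+O(\epsilon^3),\quad r\ell^\phi=P_0+O(\epsilon^3),\quad N^2=1-\frac2r+O(\epsilon^4).$$

By Eq. (8), the first of the three relations becomes $(r-3)x^2+2\Lambda x=1+O(\epsilon^3)$. Hence $x$ equals the positive root of Eq. (25), up to a relative error $O(\epsilon^3)$.

The other two relations then show that $\nu/m$ and $W/m$ differ from their values at $a=S=0$ by $O(\epsilon^6)$ and $O(\epsilon^9)$, respectively. Since $m=1+O(\epsilon^2)$, Eq. (27) gives

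$$r^4(\nu^2-mW)=\left\{[\mathcal F+(g-1)\Lambda]^2-r\right\}[1+O(\epsilon^2)]+O(\epsilon),$$

with $\mathcal F=\sqrt{r-3+\Lambda^2}$. The expression in braces is $O(1/\epsilon)$, and expanding it yields Eq. (32).
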